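\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\slo}{\operatorname{sl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lex}{\leq_{\rm exc}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{introdef}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Algebroid curves in the plane]{The sharp second main theorem for algebroid curves in the plane}
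\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32H30, 11J97; Secondary 30D35, 31A05.}

\begin{abstract}
We prove that a linearly nondegenerate $\delta$-valued holomorphic curve in the projective plane satisfies the second main theorem for lines in general position with the constant $3\delta$. This is optimal for every $\delta$, and it settles the Nevanlinna-theoretic form of a conjecture of Levin. We also prove the conjecture for constant lines over complex function fields of one variable, with an explicit exceptional set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\cc$ unless another one is specified.

A \textit{$\delta$-valued curve} in $\pp^n$, also called an algebroid curve, consists of a connected Riemann surface $M$, a proper holomorphic map $\pi\colon M\to\cc$ of degree $\delta$, and a nonconstant holomorphic map $f\colon M\to\pp^n$. We write $T_f(r)$ for its characteristic function and $m_f(r,H)$ for its proximity function to a hyperplane $H$ (see Section~\ref{subsec:nev}). For hyperplanes $H_1,\dots,H_q$ in general position, a \textit{second main theorem with constant $c$} asserts that
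\[
\sum_{i=1}^q m_f(r,H_i)\lex (c+\epsilon)T_f(r)\qquad\text{for every }\epsilon>0.
\]
Here $\lex$ means that the inequality holds outside a set of radii of finite logarithmic measure. For linearly nondegenerate curves, the best constant is classical in two cases. It is $n+1$ when $\delta=1$, by Cartan~\cite{Car33}, and it is $2\delta$ when $n=1$, by Selberg, Ullrich and Valiron (see~\cite{Val31,Ru00}). In general, Stoll proved the following.

\begin{introthm}[{\cite{Sto87}, \cite[Theorem 4.3]{Ru00}}]\label{thm:stoll}
A $\delta$-valued curve in $\pp^n$ which lies in none of the $H_i$ satisfies the second main theorem with constant $2\delta n$.
\end{introthm}

Stoll's bound is attained by curves that lie in a line. We are interested in the best constant for linearly nondegenerate curves, and we treat the first case in which it was unknown, that of the plane. There, Cartan's Wronskian and the classical estimate for the ramification of $\pi$ give $6\delta-3$, which is worse than $4\delta$ when $\delta\geq 2$. Levin~\cite{Lev14} lowered $8$ to $15/2$ for $\delta=2$. The recent Cartan--Nochka theorem of Ru and Z.~Wang~\cite[Theorem 1.1]{RW26} gives $4\delta+1-d$, where $d$ is the dimension of the Zariski closure of the induced curve in ${\rm Sym}^\delta\pp^2$.

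Under Vojta's dictionary, $\delta$-valued curves correspond to algebraic points of degree $\delta$. In that language, Levin conjectured that the correct constant in the plane is $3\delta$, once finitely many lines are excluded (see the last section of~\cite{Lev14}). Our first main theorem is the analytic form of this conjecture.

\begin{introthm}\label{thm:main}
Let $L_1,\dots,L_q\subset\pp^2$ be lines in general position, and let $f$ be a $\delta$-valued curve in $\pp^2$ which is not contained in a line. Then, for every $\epsilon>0$,
\[
\sum_{i=1}^q m_f(r,L_i)\lex(3\delta+\epsilon)T_f(r).
\]
In particular, the defects of the lines $L_i$ add up to at most $3\delta$.
\end{introthm}

The constant is optimal for every $\delta$ (see Example~\ref{ex:sharp}).

Our second main theorem is Diophantine. Let $K=\cc(C)$ be the function field of a smooth projective curve, and let $S\subset C$ be finite. A point $P\in\pp^2(\overline K)$ determines a covering $\pi\colon M\to C$ with $\cc(M)=K(P)$ and a morphism $f\colon M\to\pp^2$. Its height and its proximity to a line $L$ are
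\[
h(P)=\frac{\deg f^*\mathcal O(1)}{\deg\pi},\qquad m_S(P,L)=\frac1{\deg\pi}\sum_{x\in\pi^{-1}(S)}\ord_xf^*L.
\]
We call the points $L_i\cap L_j$ the \textit{nodes} of the arrangement. A \textit{diagonal} is a line through two nodes which is not one of the $L_i$.

\begin{introthm}\label{thm:ff}
Let $L_1,\dots,L_q\subset\pp^2$ be lines in general position defined over $\cc$, and let $\epsilon>0$. Then
\[
\sum_{i=1}^q m_S(P,L_i)\leq(3\delta+\epsilon)h(P)+O(1)
\]
for all $P\in\pp^2(\overline K)$ with $[K(P):K]\leq\delta$ which lie on no $L_i$ and on no diagonal.
\end{introthm}

The proofs use differentiation and potential theory. They do not prove Levin's original conjecture over number fields.

\subsection{Ramification and the position of the sheets}

The \textit{sheets} $f_1(z),\dots,f_\delta(z)$ of $f$ are its values on the fiber $\pi^{-1}(z)$, listed with multiplicity. One reduces at once to curves with \textit{distinct sheets}, meaning that these points are distinct for general $z$. The argument then depends on how they are placed in the plane.

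\begin{introdef}
Let $f$ be a $\delta$-valued curve in $\pp^2$ with distinct sheets, where $\delta\geq2$. We call $f$ \textit{collinear} if its sheets lie on a line $\Lambda(z)$ for every $z$. The holomorphic curve $\Lambda$ in the dual plane is the \textit{carrier} of $f$.
\end{introdef}

Write $N_{\rm ram}(r)$ for the counting function of the ramification of $\pi$. Cartan's method gives Theorem~\ref{thm:main} at those radii where $N_{\rm ram}\leq(\delta-1)T_f+O(1)$. This is half of the classical bound. Adapting the counting argument behind Castelnuovo's genus bound, we show that it can fail only for collinear curves with a slow carrier.

\begin{introthm}\label{thm:ram}
Let $f$ be a $\delta$-valued curve in $\pp^2$ with distinct sheets, where $\delta\geq2$.
\begin{enumerate}
\item If $f$ is not collinear, then $N_{\rm ram}\leq(\delta-1)T_f+O(1)$.
\item If $f$ is collinear, then $N_{\rm ram}\leq(\delta-1)(2T_f-\delta T_\Lambda)+O(1)$.
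\end{enumerate}
\end{introthm}

\subsection{Collinear curves}

Most of our work goes into an estimate which improves as the carrier slows down.

\begin{introthm}\label{thm:collinear}
In the setting of Theorem~\ref{thm:main}, assume that $f$ is collinear. Then
\[
\sum_{i=1}^q m_f(r,L_i)\lex(2\delta+1+\epsilon)T_f(r)+2\delta\,T_\Lambda(r).
\]
\end{introthm}

This is a second main theorem for the moving targets $L_i\cap\Lambda(z)$. The targets need not be small, and the cost of their motion does not depend on $q$.

The proof builds on the potential-theoretic method of Eremenko and Sodin~\cite{ES92}. Applied directly, their method gives only $4\delta$, because in a region where $\Lambda$ is close to a diagonal every sheet can approach two lines at once. We add a correction term to the proximity function, which pays for such approaches with the proximity of $\Lambda$ to the diagonal.

Theorems~\ref{thm:ram} and~\ref{thm:collinear} imply Theorem~\ref{thm:main} for $\delta\geq3$. Double coverings are handled separately, by the filtration method of Faltings--W\"ustholz~\cite{FW94} and Evertse--Ferretti~\cite{EF08} together with the Brunn--Minkowski inequality.

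\section{Preliminaries}

We fix notation and state the results from value distribution theory, potential theory and the theory of filtrations on which we rely. Since the theorems are trivial for $q\leq3$, we assume that $q\geq4$.

\subsection{Nevanlinna functions}\label{subsec:nev}
Here we set up the first main theorem and Cartan's inequality on a covering.

We normalize the Laplacian so that $\Delta\log|z|$ is the unit mass at $0$. A function is \textit{DSH} if it is locally a difference of subharmonic functions. We write $\langle u\rangle_r$ for the mean of $u$ on $|z|=r$, and $N(r,\rho)=\int_1^r\rho(\{|z|\leq t\})\,dt/t$ for a signed measure $\rho$. Jensen's formula reads $N(r,\Delta u)=\langle u\rangle_r-\langle u\rangle_1$. If $u\geq0$ and $\Delta u\leq\rho$ with $\rho\geq0$, then $|\Delta u|\leq2\rho-\Delta u$, and so
\begin{equation}\label{eq:fmt}
\langle u\rangle_r\leq N(r,\rho)+O(1),\qquad N(r,|\Delta u|)\leq2N(r,\rho)+O(1).
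\end{equation}

For a linear form $e$ defining a hyperplane $H$, put
\[
\lambda_e(P)=\lambda_H(P)=\log\frac{\|e\|\,\|P\|}{|e(P)|}\geq0.
\]
Let $F$ be a nowhere vanishing holomorphic lift of $f$, with sheets $F_k$. We set
\[
\mu_f=\Delta\sum_k\log\|F_k\|,\qquad T_f(r)=N(r,\mu_f),\qquad m_f(r,H)=\Big\langle\sum_k\lambda_H(f_k)\Big\rangle_r.
\]
We omit the customary factor $1/\delta$ from both functions. Let $\cR$ be the pushforward of the ramification divisor of $\pi$, viewed as a measure, so that $N_{\rm ram}(r)=N(r,\cR)$.

The next lemma is Cartan's argument in the general form of~\cite{Voj97}.

\begin{lemma}\label{lem:wronskian}
Let $f$ be a $\delta$-valued curve in $\pp^n$ with $\log r=o(T_f(r))$. Let $V'$ be an $s$-dimensional space of linear forms, no nonzero element of which vanishes on $f(M)$. If $\mathcal B$ runs over a finite set of bases of $V'$, then
\[
\Big\langle\sum_k\max_{\mathcal B}\sum_{e\in\mathcal B}\lambda_e(f_k)\Big\rangle_r\lex sT_f+\binom s2N_{\rm ram}+o(T_f).
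\]
\end{lemma}

\begin{proof}
Let $W$ be the Wronskian, with respect to $z$, of the functions $e(F)$ for $e$ in a fixed basis. At a point of ramification index $j$, it has a pole of order at most $\binom s2(j-1)$. Hence $u=s\log\|F\|-\log|W|$ satisfies $\Delta\sum_ku_k\leq s\mu_f+\binom s2\cR$. For each $\mathcal B$, we have
\[
\sum_{e\in\mathcal B}\lambda_e(f)=u+\log\Big|W\Big/\prod_{e\in\mathcal B}e(F)\Big|+O(1).
\]
Up to a constant, the last quotient is a determinant with entries $g^{(j)}/g$, where each $g$ is a ratio of two functions $e(F)$. By Valiron's lemma on the logarithmic derivative~\cite{Val31}, these entries have proximity function $O(\log T_f+\log r)$ outside a set of finite measure. Now apply Jensen's formula.
\end{proof}

No point is close to three of the lines $L_i$. For a linearly nondegenerate plane curve as in the lemma, we therefore get
\begin{equation}\label{eq:plucker}
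\sum_im_f(r,L_i)\lex3T_f+3N_{\rm ram}+o(T_f).
\end{equation}

\subsection{Potential theory}
We need four facts on Riesz charges. A DSH function has well-defined finite values outside a polar set, and these values are compatible with sums, maxima and minima. A signed measure $\rho$ splits as $\rho_d+\rho_c$, where $\rho_d$ charges no polar set and $\rho_c$ is carried by a polar set.

\begin{theorem}\label{thm:pot}
Let $u_1,u_2,u_3$ be nonnegative DSH functions on a disc.
\begin{enumerate}
\item We have $(\Delta u_1)_d\geq0$ on $\{u_1=0\}$.
\item We have $(\Delta u_1)_c\leq0$ and $(\Delta\min(u_1,u_2))_c=\max((\Delta u_1)_c,(\Delta u_2)_c)$.
\item If $\min(u_1,u_2)=0$, then $(\Delta u_1)_d=0$ on $\{u_2>0\}$.
\item If $\min(u_i,u_j)=0$ for $i\neq j$, and $\rho\geq0$ satisfies $\Delta u_i\leq\rho$ for each $i$, then $\Delta(u_1+u_2+u_3)\leq2\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
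Kato's inequality~\cite[Theorem 1.1]{BP04} states that $(\Delta u^+)_d\geq\mathbf 1_{\{u\geq0\}}(\Delta u)_d$ and $(-\Delta u^+)_c=(-\Delta u)_c^+$ for every DSH function $u$. Taking $u=\pm u_1$ and $u=u_1-u_2$ gives (1), which is also known as Grishin's lemma, and (2). Part (3) holds because the Riesz measures of two subharmonic functions agree on any finely open set where the functions are finite and equal~\cite[1.XI.18]{Doo84}.

Part (4) is the theorem of Eremenko and Sodin~\cite[Theorem 2]{ES92}. It says that if $v_1,v_2,v_3$ are subharmonic and any two have the same maximum $v$, then $v_1+v_2+v_3-v$ is subharmonic. Take $\Delta v=\rho$ and $v_i=v-u_i$.
\end{proof}

\subsection{Filtrations}
The results of this subsection are used only for double coverings.

For a decreasing real filtration $\cF$ of a finite-dimensional space $V$, let $\slo(\cF,V)$ be the mean of its jumps, counted with multiplicity. If $V$ carries finitely many filtrations, its \textit{slope} $\mu(V)$ is the sum of these means. Subspaces and quotients carry the induced filtrations, and $\mu_{\min}(V)$ is the least slope of a nonzero quotient. Either $\mu(V)=\mu_{\min}(V)$, or some proper subspace has slope greater than $\mu(V)$. The tensor product theorem of~\cite[Section 4]{FW94} gives, in characteristic zero,
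\begin{equation}\label{eq:fw}
\mu_{\min}(V_1\otimes V_2)=\mu_{\min}(V_1)+\mu_{\min}(V_2).
\end{equation}

Let $R=\bigoplus R_N$ be the homogeneous coordinate ring of a geometrically integral projective variety of dimension $d\geq 1$. Let $\cF$ be a multiplicative filtration of $R$ whose jumps on $R_N$ lie in $[0,cN]$ for some $c$. Fix a flag on the variety. Write $\Gamma$ and $\Gamma(\cF,t)$ for the Okounkov bodies of $R$ and of $\bigoplus\cF^{Nt}R_N$. By~\cite[Section 1]{BC11},
\begin{equation}\label{eq:bc}
\lim_{N\to\infty}\frac{\slo(\cF,R_N)}N=\int_0^\infty\frac{\vol\Gamma(\cF,t)}{\vol\Gamma}\,dt,
\end{equation}
and $\vol\Gamma(\cF,t)=\lim N^{-d}\dim\cF^{Nt}R_N$ for all but at most one $t$.

\section{Ramification and the position of the sheets}

This section contains the proof of Theorem~\ref{thm:ram}. The ramification is detected by determinants formed from several sheets.

\begin{lemma}\label{lem:det}
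Let $f$ be a $\delta$-valued curve in $\pp^n$, and let $2\leq s\leq\delta$. Assume that, for general $z$, any $s$ sheets impose independent conditions on forms of degree $d$. Then
\[
N_{\rm ram}\leq\frac{2d(\delta-1)}{s-1}\,T_f+O(1).
\]
\end{lemma}

\begin{proof}
The function
\[
\Phi=\sum_{|A|=s}\log\Big\|\bigwedge_{k\in A}F_k^{\otimes d}\Big\|
\]
is single-valued, subharmonic and not identically $-\infty$. Near a branch point, say $z=0$, the sheets in a cycle of length $j$ are $F(t_k)$, where $t_k$ runs over the $j$-th roots of $z$. Each wedge product is holomorphic in the variables $t_k$ and alternating in those from one cycle, so it is divisible by their differences. A pair of sheets lies in $\binom{\delta-2}{s-2}$ sets $A$, and the product of the differences in one cycle has order $(j-1)/2$ in $z$. Thus
\begin{equation}\label{eq:phi}
\Delta\Phi\geq\frac12\binom{\delta-2}{s-2}\cR.
\end{equation}
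The function $d\binom{\delta-1}{s-1}\sum_k\log\|F_k\|-\Phi$ is nonnegative and independent of the lift. Jensen's formula applied to it proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ram}]
Suppose that $f$ is not collinear, so that $\delta\geq3$. Put $d=\lfloor(\delta-1)/2\rfloor$. For $z$ outside a countable set, the monodromy permutes the sheets transitively and preserves collinearity. Let $j$ be the largest number of collinear sheets. Some translate of such a set of $j$ sheets is different from it, and the two sets share at most one point. Hence $2j-1\leq\delta$, which gives $j\leq d+1$.

Take any $2d+1$ sheets, and let $P$ be one of them. Group the other $2d$ according to the line that joins them to $P$. Each group has at most $d$ members. List the points group by group, and join the $i$-th point to the $(i+d)$-th. The resulting $d$ lines contain these $2d$ points and miss $P$. So Lemma~\ref{lem:det} applies with $s=2d+1$, and we obtain (1).

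If $f$ is collinear, take $d=1$ and $s=2$. Each $F_k\wedge F_l$ is a multiple of a nowhere vanishing lift of $\Lambda$. Therefore~\eqref{eq:phi} improves to $\Delta\Phi\geq\frac12\cR+\binom\delta2\mu_\Lambda$, and we obtain (2).
\end{proof}

\section{Two-sided limits}

In this section we turn the theorem of Eremenko and Sodin into a pointwise statement. At almost every point, the Riesz charges of a family of functions come from at most two directions.

\begin{lemma}\label{lem:compact}
Let $u_n\geq0$ be DSH functions on a disc $U$ with $|\Delta u_n|(U)\leq1$. Then a subsequence either tends to $\infty$ almost everywhere, or converges almost everywhere and in $L^1_{\rm loc}$ to a DSH function.
\end{lemma}

\begin{proof}
Write $u_n=p_n+h_n$, where $p_n$ is the logarithmic potential of $\Delta u_n$ and $h_n$ is harmonic. The $p_n$ are precompact in $L^1(U)$. The subharmonic functions $\max(-h_n,0)$ are at most $|p_n|$, so they are locally uniformly bounded. By Harnack's inequality, a subsequence of the $h_n$ converges locally uniformly, either to a harmonic function or to $\infty$.
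\end{proof}

\begin{proposition}\label{prop:sides}
Let $\bw=(w)_{w\in\cW}$ be a finite family of functions on a disc, each of which is either nonnegative and DSH or identically $\infty$. Let $\cT\subset[0,\infty]^{\cW}$ be closed and invariant under multiplication by positive reals. Assume that $\bw(z)\in\cT$ for Lebesgue almost every $z$. Let $\rho$ be a Radon measure with respect to which $\Delta w$ has a density $Dw$ for every $w\not\equiv\infty$.

Then, for $\rho$-almost every $z$, there are points $\bw^+,\bw^-\in\cT$ such that each $w\in\cW$ satisfies one of the following:
\begin{enumerate}
\item $w^+=w^-=\infty$;
\item $w\not\equiv\infty$, both $w^+$ and $w^-$ are finite, and $Dw(z)=w^++w^-$.
\end{enumerate}
\end{proposition}

From now on, the superscripts $\pm$ denote the coordinates of these two points, which we call the \textit{sides} at $z$.

\begin{proof}
Let $\mathcal L$ be the vector lattice over $\qq$ generated by $1$ and the functions $w\not\equiv\infty$. It is a countable set of DSH functions. Enlarging $\rho$ multiplies the densities by a common positive factor, so we may assume that $\Delta u$ has a density $Du$ for every $u\in\mathcal L$.

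We first consider $\rho_c$-almost every $z$. By Theorem~\ref{thm:pot}(2), we have $Dw(z)\leq0$ for all $w\not\equiv\infty$. Moreover, the minimum of those $w$ with $Dw(z)<0$, if there are any, again has negative density, and so it is not zero almost everywhere. Choose $z'$ with $\bw(z')\in\cT$ at which all of these functions are positive. Then $\bw^\pm=\lim_{t\to\infty}t\,\bw(z')$ have the required property.

For $\rho_d$-almost every $z$, evaluation at $z$ respects the operations of $\mathcal L$, and the following hold for all nonnegative $u,u',u_i\in\mathcal L$:
\begin{enumerate}
\item[(a)] if $u(z)=0$, then $Du(z)\geq0$;
\item[(b)] if $\min(u,u')=0$ and $u'(z)>0$, then $Du(z)=0$;
\item[(c)] if $u_1,u_2,u_3$ have pairwise minimum zero, then some $Du_i(z)\leq0$.
\end{enumerate}
The first two are parts (1) and (3) of Theorem~\ref{thm:pot}. Part (4) gives $\sum t_iDu_i\leq2\max_i\max(t_iDu_i,0)$ for all positive rationals $t_i$. If (c) failed, we would contradict this by taking $t_i$ close to $1/Du_i(z)$.

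Fix such a $z$. Let $\cW_0$ be the set of $w$ vanishing at $z$, let $\bw_0$ be the corresponding subfamily, and let $|\cdot|$ denote the sum of the coordinates. Let $\mathcal H$ be the vector lattice over $\qq$ generated by the coordinate functions on $[0,\infty)^{\cW_0}$. By Stone's theorem, it is dense in the continuous functions on the simplex $\{|y|=1\}$. It also contains, for any point of the simplex and any neighborhood of it, a nonnegative function which is positive at the point and vanishes outside the neighborhood. We call such a function a bump.

By (a), the functional $\phi\mapsto D(\phi\circ\bw_0)(z)$ on $\mathcal H$ is positive, so it is given by a measure on the simplex. By (c), applied to bumps, the support of this measure has at most two points. Hence there are $y^\pm\in[0,\infty)^{\cW_0}$, possibly zero, with
\[
D(\phi\circ\bw_0)(z)=\phi(y^+)+\phi(y^-)\qquad\text{for all }\phi\in\mathcal H.
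\]
Define $\bw^\pm$ by extending $y^\pm$ with the value $\infty$. It remains to check that these points lie in $\cT$. By symmetry, we treat $\bw^+$.

Let $v$ be the minimum of $1$ and the functions outside $\cW_0$. For every $n$, the function $u_n=\max(v-n|\bw_0|,0)$ is positive at $z$. Suppose that $y^+\neq0$, and let $\phi_n$ be bumps shrinking to $y^+/|y^+|$. By (b), the functions $u_n$ and $\phi_n\circ\bw_0$ are both positive on a set of positive area. Choose $z_n$ in this set with $\bw(z_n)\in\cT$. Then $|y^+|\,\bw(z_n)/|\bw_0(z_n)|$ tends to $\bw^+$. If $y^+=0$, choose $z_n$ with $u_n(z_n)>0$ and $\bw(z_n)\in\cT$. Then $\sqrt n\,\bw(z_n)/v(z_n)$ tends to $\bw^+$.
\end{proof}

\section{Collinear curves}

In this section we prove Theorem~\ref{thm:collinear}. We define a corrected proximity function, bound its Laplacian on a disc, and then integrate the bound.

\subsection{The corrected proximity function}\label{subsec:psi}
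We begin with functions of a single configuration of collinear points.

Let $\mathcal X$ be the set of tuples $(P_1,\dots,P_\delta,\Lambda)$, where $\Lambda$ is a line which is not a diagonal and the $P_k$ are points of $\Lambda\setminus\bigcup L_i$. Write $\lambda_i=\lambda_{L_i}$. For a node $p=L_i\cap L_j$, put $\lambda_p=\min(\lambda_i,\lambda_j)$, which equals $-\log{\rm dist}(\cdot,p)+O(1)$. For each diagonal $\ell$ and each node $p$, we define functions on $\mathcal X$ by
\begin{gather*}
c_i=\sum_k\lambda_i(P_k),\qquad b_p=\max_k\lambda_p(P_k),\qquad e_p=\sum_k\lambda_p(P_k)-b_p,\\
\beta_p=\log\frac{\|\Lambda\|\,\|p\|}{|\Lambda(p)|}\in[0,\infty],\qquad\gamma_\ell=\min_{p\in\ell}\beta_p.
\end{gather*}
Thus $b_p$ is large when some $P_k$ is close to $p$, and $e_p$ is large when two of them are. For distinct nodes $p,p'\in\ell$, both $\gamma_\ell$ and $\min(\beta_p,\beta_{p'})$ equal $-\log{\rm dist}(\Lambda,\ell)+O(1)$. Since $P_k\in\Lambda$, there is a constant $C_0\geq 0$ with
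\begin{equation}\label{eq:incidence}
\lambda_\ell(P_k)\geq\gamma_\ell-C_0,\qquad\beta_p\geq b_p-C_0.
\end{equation}
For a node $p$ on $L_i$ and a diagonal $\ell$ through $p$, we also set
\begin{equation}\label{eq:relations}
\begin{gathered}
g_{p,i}=c_i-b_p-e_p,\qquad G_p=\beta_p-b_p+C_0,\qquad\eta_{p,\ell}=\beta_p-\gamma_\ell,\\
E_{p,\ell}=\max(b_p-e_p-\eta_{p,\ell},0),\qquad E'_{p,\ell}=E_{p,\ell}-(b_p-e_p-\eta_{p,\ell}).
\end{gathered}
\end{equation}
Let $\cW$ be the finite family of all the functions $c,b,e,\beta,\gamma,g,G,\eta,E,E'$. They are nonnegative, and for distinct nodes $p,p'\in\ell$ they satisfy
\begin{equation}\label{eq:Ebound}
E_{p,\ell}\leq\min(b_p,\gamma_\ell+C_0),\qquad\min(\eta_{p,\ell},\eta_{p',\ell})=O(1).
\end{equation}

\begin{definition}
The \textit{corrected proximity function} is
\[
\Psi=\sum_ic_i+\sum_\ell\Big(\delta\gamma_\ell-\sum_{p\in\ell}E_{p,\ell}\Big),
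\]
where $\ell$ runs over the diagonals and $p$ over the nodes.
\end{definition}

At any point of $\mathcal X$, at most $\delta$ of the $b_p$, at most $2\delta$ of the $c_i$ and at most one $\gamma_\ell$ exceed a fixed constant. Together with~\eqref{eq:Ebound}, this gives
\begin{equation}\label{eq:psi}
\sum_ic_i-O(1)\leq\Psi\leq2\delta\max_ic_i+\delta\max_\ell\gamma_\ell+O(1).
\end{equation}

\begin{lemma}\label{lem:three}
Let $p=L_i\cap L_j$ lie on the diagonal $\ell$. The minimum of $E_{p,\ell}$ and any two of the functions $g_{p,i},g_{p,j},G_p$ is bounded on $\mathcal X$.
\end{lemma}

\begin{proof}
Choose coordinates in which $L_i$, $L_j$ and $\ell$ are given by $X=0$, $Y=0$ and $X+Y=0$. By~\eqref{eq:Ebound}, we may assume that $\gamma_\ell$ is large. Then $\Lambda$ has an equation $X+\alpha Y+\tau Z=0$ with $|\alpha-1|\leq\frac12$ and $\beta_p=-\log|\tau|+O(1)$.

Suppose that $g_{p,i}=\sum_k(\lambda_i-\lambda_p)(P_k)$ is large. Then some $P_k$ satisfies $|X|<|Y|/4$, and the equation of $\Lambda$ gives $|Y|\leq4|\tau Z|$. Thus $\lambda_p(P_k)\geq\beta_p-O(1)$, and $G_p$ is bounded. In the same way, if $g_{p,j}$ is large, then some $P_l$ satisfies $|Y|<|X|/4$ and $\lambda_p(P_l)\geq\beta_p-O(1)$. If both are large, then $k\neq l$. In that case $e_p\geq\beta_p-O(1)\geq b_p-O(1)$, and $E_{p,\ell}$ is bounded.
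\end{proof}

\subsection{The local inequality}
Here we bound the Laplacian of $\Psi$ uniformly over all families of configurations.

A \textit{collinear family} over a disc $U$ consists of a proper holomorphic map $M\to U$ of degree $\delta$, with $M$ possibly disconnected, a holomorphic map $f\colon M\to\pp^2$, and a holomorphic map $\Lambda$ from $U$ to the dual plane. We require that $(f_1,\dots,f_\delta,\Lambda)\in\mathcal X$ outside a discrete set. The members of $\cW$ then become functions on $U$.

Call a node $p$ \textit{fixed} if it lies on $\Lambda(z)$ for all $z$. For a fixed node we have $E_{p,\ell}=0$, while $\beta_p,G_p,\eta_{p,\ell},E'_{p,\ell}$ are identically $\infty$. We declare the Laplacians of the latter to be zero. We have
\begin{equation}\label{eq:upper}
\Delta c_i,\ \Delta e_p,\ \Delta(b_p+e_p)\leq\mu_f,\qquad\Delta\beta_p,\ \Delta\gamma_\ell\leq\mu_\Lambda.
\end{equation}
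For instance, $e_p=\min_k\sum_{l\neq k}\lambda_p(f_l)$. Hence $\sum_k\log\|F_k\|-e_p$ is locally a maximum of subharmonic functions away from the branch points, and it is bounded above near them. The other cases are the same or easier. Put
\[
\kappa=\Delta\Psi-(2\delta+1)\mu_f-2\delta\mu_\Lambda,\qquad\nu=\mu_f+\mu_\Lambda+\sum_{w\in\cW}|\Delta w|.
\]
Note that $|\kappa|\leq(2\delta+1)\nu$.

\begin{proposition}\label{prop:local}
Let $\psi\geq0$ be continuous with compact support in $U$, and let $\epsilon>0$. There is a constant $A$ such that every collinear family over $U$ satisfies
\[
\int\psi\,d\kappa\leq\epsilon\,\nu(U)+A.
\]
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of families with $t_n=\nu_n(U)\to\infty$ and $\int\psi\,d\kappa_n>\epsilon t_n$. Passing to a subsequence, we may assume that the set of fixed nodes is constant, and that each $w_n/t_n$ converges as in Lemma~\ref{lem:compact}. We may also assume that the measures $\nu_n$, $\mu_{f_n}$, $\mu_{\Lambda_n}$ and $\Delta w_n$, divided by $t_n$, converge weakly. Denote their limits by $\rho$, $a\rho$, $a'\rho$ and $(Dw)\rho$.

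The density $Dw$ is defined even if $w_n/t_n\to\infty$, and we extend $D$ linearly. It respects the linear relations in~\eqref{eq:relations} at every node which is not fixed. By~\eqref{eq:upper},
\[
Dc_i\leq a,\qquad De_p\leq a,\qquad D\beta_p\leq a',\qquad D\gamma_\ell\leq a'.
\]
We will reach a contradiction by showing that, $\rho$-almost everywhere,
\begin{equation}\label{eq:pointwise}
D\Psi\leq(2\delta+1)a+2\delta a'.
\end{equation}

Let $\cT\subset[0,\infty]^{\cW}$ be the set of all limits of $\bw(\xi_n)/s_n$, with $\xi_n\in\mathcal X$ and $s_n\to\infty$. Proposition~\ref{prop:sides} applies to the limit functions and to $\cT$. Fix a point $z$ with sides $\bw^\pm$. We call $w$ \textit{infinite} or \textit{finite} according to whether it satisfies (1) or (2) of that proposition. A finite $w$ has $0\leq w^\pm\leq Dw$, and a function which vanishes on both sides has $Dw=0$.

For each side $\sigma\in\{+,-\}$, choose a sequence $(\xi_n,s_n)$ defining it, along which every $\lambda_L(P_k)/s_n$ has a limit $v_k^\sigma(L)\in[0,\infty]$. Here $L$ runs over the $L_i$ and the diagonals. We say that $k$ \textit{touches} $L$ on the side $\sigma$ if $v_k^\sigma(L)>0$. The lines touched by one index on one side are concurrent. By~\eqref{eq:incidence}, we have $v_k^\sigma(\ell)\geq\gamma_\ell^\sigma$. On each side, at most one $\gamma_\ell^\sigma$ is positive.

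\smallskip
\noindent\textit{Case 1: every $\gamma_\ell$ is finite.}
Then every $E_{p,\ell}$ is finite. The nodes with $\beta_p$ infinite are collinear, and no two of them lie on a diagonal. Hence they all lie on one line of the arrangement, say $L_1$.

Fix a side $\sigma$, and consider only the lines $L_2,\dots,L_q$. We form a set $J^\sigma$ of these lines as follows.
\begin{itemize}
\item If an index touches exactly one of them, we include that line.
\item If at least two indices touch the same two lines, we include both lines.
\item If exactly one index $k$ touches both $L_i$ and $L_j$, we include one of the two on which $v_k^\sigma$ is largest. We then call the node $L_i\cap L_j$ \textit{simple}.
\end{itemize}
We have $|J^\sigma|\leq\delta$, and there are at most $\delta$ simple nodes. A simple node $p$ is not on $L_1$, so it satisfies $e_p^\sigma=0$ and $b_p^\sigma\leq\beta_p^\sigma\leq a'$. By construction, the sum of the $c_i^\sigma$ over the lines outside $J^\sigma\cup\{L_1\}$ is at most the sum of the $b_p^\sigma$ over the simple nodes. In particular, these $c_i$ are finite. We claim that
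\begin{equation}\label{eq:side}
\sum_{p\text{ simple}}b_p^\sigma+\sum_\ell\Big(\delta\gamma_\ell^\sigma-\sum_{p\in\ell}E_{p,\ell}^\sigma\Big)\leq\delta a'.
\end{equation}
This is clear if all $\gamma_\ell^\sigma$ vanish. If $\gamma_\ell^\sigma>0$, then every index touches $\ell$, so every simple node $p$ lies on $\ell$. For such a node,
\[
b_p^\sigma-E_{p,\ell}^\sigma\leq\beta_p^\sigma-\gamma_\ell^\sigma\leq a'-\gamma_\ell^\sigma.
\]
Since $a'-\gamma_\ell^\sigma\geq0$, summing gives~\eqref{eq:side}.

Each of the at most $2\delta+1$ lines in $J^+\cup J^-\cup\{L_1\}$ contributes $Dc_i\leq a$ to $D\Psi$. All other terms are finite, and by~\eqref{eq:side} they contribute at most $\delta a'$ on each side. This proves~\eqref{eq:pointwise}.

\smallskip
\noindent\textit{Case 2: some $\gamma_\ell$ is infinite.}
The terms of $\Psi$ attached to the other diagonals vanish on both sides. We drop $\ell$ from the notation and put $\theta=a'-D\gamma\geq0$. For a point $p\in\ell\cap\bigcup L_i$, let $A_p=c_i$ if $p$ lies only on $L_i$, and let $A_p=c_i+c_j-E_p$ if $p=L_i\cap L_j$. Then
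\[
D\Psi=\sum_pDA_p+\delta D\gamma.
\]
Since $v_k^\sigma(\ell)=\infty$, the number $v_k^\sigma(L_i)$ depends only on the point $L_i\cap\ell$. Let $n_p^\sigma$ be the number of indices touching the lines $L_i$ through $p$ on the side $\sigma$, and put $n_p=n_p^++n_p^-$. We have $\sum_pn_p^\sigma\leq\delta$. If $p$ is not a node, or if $n_p=0$, then $DA_p\leq n_pa$. For a node $p=L_i\cap L_j$ with $n_p>0$, there are three possibilities.

(i) Suppose that $E_p$ is infinite. Then $p$ is not fixed, $n_p^\pm\geq1$, and $DE_p'=0$. The relations~\eqref{eq:relations} give
\begin{align*}
DA_p&=D(c_i+g_{p,j}+2e_p+\eta_p)=D(c_j+g_{p,i}+2e_p+\eta_p)\\
&=D(c_i+c_j+e_p+G_p-\gamma).
\end{align*}
By Lemma~\ref{lem:three}, at most one of $g_{p,i},g_{p,j},G_p$ is positive on each side. So one of the three vanishes on both sides and has zero density. We use the expression containing that function. As $D\eta_p\leq\theta$ and $-D\gamma\leq\theta$, we get
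\[
DA_p\leq\max(a+2De_p,\,2a+De_p)+\theta.
\]
If $n_p=2$, then $e_p$ vanishes on both sides. If $n_p\geq3$, we use $De_p\leq a$. In either event, $DA_p\leq n_pa+\theta$.

(ii) Suppose that $E_p$ is finite and $n_p\geq2$. Then $DE_p\geq0$, so $DA_p\leq2a\leq n_pa$.

(iii) Suppose that $n_p=1$, with $n_p^\sigma=1$. Then $c_i,c_j,E_p$ vanish on the other side, so they are finite. We have $Dc_i=Dc_j=b_p^\sigma\leq a$ and $DE_p=\max(b_p^\sigma-\eta_p^\sigma,0)$. Thus
\[
DA_p\leq n_pa+\min(a,\eta_p^\sigma).
\]

By~\eqref{eq:Ebound}, the extra term in (iii) is nonzero for at most one node on each side. If there is only one such node in total, we bound its extra term by $a$. Suppose there are two, say $p$ on the side $+$ and $p'$ on the side $-$. Then $p\neq p'$, so $\eta_p^-=0$. Hence $\eta_p$ is finite, $p$ is not fixed, and $\eta_p^+=D\eta_p\leq\theta$. We bound the extra terms at $p$ and $p'$ by $\theta$ and $a$, respectively.

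We have used $\theta$ only at nodes with $n_p^+\geq1$, hence at most $\delta$ times. Therefore
\[
D\Psi\leq2\delta a+a+\delta\theta+\delta D\gamma=(2\delta+1)a+\delta a',
\]
and~\eqref{eq:pointwise} holds in this case too.
\end{proof}

\subsection{The global inequality}
It remains to add up the local estimates over the plane.

\begin{proof}[Proof of Theorem~\ref{thm:collinear}]
The curve $f$ lies in no line, so it defines a collinear family over every disc. Let $0<\epsilon<1$. We write $C$ for constants which depend neither on $\epsilon$ nor on the radius. Put
\[
N(x)=N(e^x,\nu),\qquad K(x)=N(e^x,\kappa).
\]
The function $N$ is convex and increasing, and $|K'|\leq CN'$.

Up to a constant, each $w\not\equiv\infty$ is a linear combination of the functions in~\eqref{eq:upper} and the functions $\min(b_p+e_p+\gamma_\ell,\,2e_p+\beta_p)$. All of these are nonnegative and have Laplacian at most $2\mu_f+\mu_\Lambda$. By~\eqref{eq:fmt} and Theorem~\ref{thm:ram}(2), we get $T_f(e^x)\leq N(x)\leq CT_f(e^x)$ for large $x$. In view of~\eqref{eq:psi} and Jensen's formula, it suffices to prove that $K(x)\leq C\epsilon N(x)$ outside a set of finite measure.

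Put $s=1/\log^2N(x)$. By Borel's growth lemma, we may assume that $x$ is large and that $N(x+s)\leq(1+\epsilon)N(x)$. Let $\tau_0=2+2\log(1/\epsilon)$ and $\tau_1=\tau_0e^{3/\epsilon}$. Since $\int_{\tau_0}^{\tau_1}N'(x-\tau/2)\,d\tau\leq2N(x)$, there is $\tau\in[\tau_0,\tau_1]$ with
\begin{equation}\label{eq:tau}
\tau N'(x-\tau/2)\leq\epsilon N(x).
\end{equation}
Set $x_0=x-\tau$ and $r_0=e^{x_0}$.

We first bound $K(x_0)$. Let $w$ be one of the functions $c_i$ or $\gamma_\ell$. On the disc of radius $e^{x-\tau/2}$, write $w$ as the sum of its Poisson integral $h\geq0$ and a Green potential. By~\eqref{eq:tau}, the absolute value of the potential has mean at most $\epsilon N(x)$ on $|z|=r_0$. On the same circle, Harnack's inequality and~\eqref{eq:fmt} give $|h-h(0)|\leq C\epsilon h(0)\leq C\epsilon N(x)$. Thus $w$ differs from its mean on this circle by at most $C\epsilon N(x)$ in the $L^1$ norm. From~\eqref{eq:psi} and~\eqref{eq:fmt}, we obtain
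\[
\langle\Psi\rangle_{r_0}\leq2\delta T_f(r_0)+\delta T_\Lambda(r_0)+C\epsilon N(x).
\]
Hence $K(x_0)\leq C\epsilon N(x)$.

Next, fix a smooth radial function $\psi\geq0$ of integral one with compact support in the unit disc. Apply Proposition~\ref{prop:local} to the discs of radius $s$ in the coordinate $\log z$. Integrate over the imaginary part of the center, and divide by $s^2$. On $[x_0,x]$, this gives
\[
(K*\chi)''\leq4\epsilon(N*\chi_0)''+2\pi A/s^2,
\]
where $\chi$ is an even probability density on $[-s,s]$ and $\chi_0$ is the uniform one. We integrate twice from $x_0$ to $x$. Using~\eqref{eq:tau} and $x_0+s\leq x-\tau/2$, we find
\begin{align*}
(K*\chi)(x)&\leq K(x_0)+C\tau N'(x-\tau/2)+4\epsilon N(x+s)+\pi A\tau_1^2\log^4N(x)\\
&\leq C\epsilon N(x)
\end{align*}
for large $x$. Finally, the convexity of $N$ gives
\[
|K(x)-(K*\chi)(x)|\leq C\big(N(x+s)-N(x)\big)\leq C\epsilon N(x).\qedhere
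\]
\end{proof}

\section{The second main theorem}

We first treat $\delta=2$, and then complete the proof of Theorem~\ref{thm:main}.

\subsection{Double coverings}
Here we use the involution of the covering to descend filtered linear systems to the base.

Let $Y\subset\pp^2\times\pp^2$ be a geometrically integral subvariety of positive dimension, stable under the involution $\iota$ which exchanges the factors. Let $V$ be the space of linear forms on $\pp^2$, and let $R$ be the coordinate ring of $Y$ in the Segre embedding. Then $R_N$ is a quotient of $V^{\otimes N}\otimes V^{\otimes N}$, and it is the sum of two eigenspaces $R_N^\pm$ of $\iota$.

For each factor, choose three of the lines $L_i$ and give their equations nonnegative weights. Denote these data by $\alpha$, and the largest weight by $|\alpha|$. Let $\cF_\alpha^tR_N$ be the span of the monomials of weight at least $t$, and put $\cG_\alpha^t=\cF_\alpha^t\cap\iota\cF_\alpha^t$.

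\begin{lemma}\label{lem:bm}
Let $\epsilon>0$. If $N$ is large, then for all $\alpha$ we have
\[
\slo(\cF_\alpha,R_N)\leq2\slo(\cG_\alpha,R_N)+\epsilon N|\alpha|.
\]
\end{lemma}

\begin{proof}
The weights are nonnegative, so $\cF_\alpha^{Nt}R_N\cdot\iota\cF_\alpha^{Nt}R_N\subset\cG_\alpha^{Nt}R_{2N}$. Hence
\[
\Gamma(\cG_\alpha,t/2)\supset\tfrac12\Gamma(\cF_\alpha,t)+\tfrac12\Gamma(\iota\cF_\alpha,t).
\]
For almost every $t$, the two bodies on the right have the same volume. The Brunn--Minkowski inequality gives $\vol\Gamma(\cG_\alpha,t/2)\geq\vol\Gamma(\cF_\alpha,t)$. By~\eqref{eq:bc}, the lemma holds for each fixed $\alpha$. After division by $N$, both means are homogeneous and $2$-Lipschitz in the weights. So the choice of $N$ is uniform, by compactness.
\end{proof}

\begin{proposition}\label{prop:two}
Theorem~\ref{thm:main} holds for $2$-valued curves with distinct sheets and $\log r=o(T_f(r))$.
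\end{proposition}

\begin{proof}
Write $\iota$ also for the involution of $M$, and let $Y$ be the Zariski closure of the image of $(f,f\circ\iota)$. Fix $N\geq1/\epsilon$ as in Lemma~\ref{lem:bm}. For $x\in M$ with $f(x)\notin\bigcup L_i$, take three lines with the largest values $\lambda_i(f(x))$, and use these values as weights. This defines a filtration $\mathcal V_x$ of $V$ with
\[
3\slo(\mathcal V_x,V)\geq\sum_i\lambda_i(f(x))-O(1).
\]
The pair $(\mathcal V_x,\mathcal V_{\iota x})$ defines filtrations $\cF_x$ and $\cG_x$ of $R_N$.

We denote by $\int_r$ the mean over the preimage of the circle $|z|=r$, and we define slopes by this mean instead of a finite sum. Only finitely many flags occur and the weights are integrable. So~\eqref{eq:fw} remains true, by approximation with simple functions. The families $\mathcal V_x$ and $\mathcal V_{\iota x}$ have the same slopes. Therefore
\begin{equation}\label{eq:slopes}
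\sum_im_f(r,L_i)\leq6\mu(V)+O(1),\qquad2N\mu_{\min}(V)\leq\int_r\slo(\cF_x,R_N).
\end{equation}

The filtration $\cG_x$ is stable under $\iota$, so it has an adapted basis of eigenvectors. We can take this basis from a fixed finite set. A basis element $e$ of weight $t$ lies in $\cF_x^t$, and so
\[
\log\frac{\|F(x)\|^N\|F(\iota x)\|^N}{|e(F(x),F(\iota x))|}\geq t-O(1).
\]
The space $R_N^+$ has no base points. It defines a single-valued, linearly nondegenerate curve with characteristic function $NT_f+O(1)$. Since the sheets are distinct, there is a nonzero $e_0\in R_1^-$. Apply Lemma~\ref{lem:wronskian}, with $\delta=1$, to $R_N^+$ and to $e_0R_N^-\subset R_{N+1}^+$. This yields
\[
\int_r\slo(\cG_x,R_N)\lex(N+1)T_f+o(T_f).
\]
By Lemma~\ref{lem:bm},~\eqref{eq:fmt} and~\eqref{eq:slopes}, we get $\mu_{\min}(V)\lex(1+(q+2)\epsilon)T_f$.

It remains to bound the slopes of the subspaces $V'\subset V$ of dimension $s\in\{1,2\}$. The slope of $V'$ depends only on its position relative to finitely many flags, so it suffices to consider finitely many subspaces. For each of them, Lemma~\ref{lem:wronskian} gives
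\[
2s\,\mu(V')\lex sT_f+\binom s2N_{\rm ram}+o(T_f).
\]
Since $N_{\rm ram}\leq2T_f+O(1)$, we have $\mu(V')\lex T_f+o(T_f)$. It follows that $\mu(V)\lex(1+(q+2)\epsilon)T_f$, and~\eqref{eq:slopes} finishes the proof.
\end{proof}

\subsection{Coverings of any degree}
We now combine the three estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the sheets are not distinct, then $f$ factors through a covering of smaller degree on which they are. This divides $T_f$ and $m_f$ by the same number, so we may assume that the sheets are distinct.

The curve $z\mapsto[F_1\cdots F_\delta]\in\pp({\rm Sym}^\delta\cc^3)$ has characteristic function $T_f+O(1)$. If $T_f=O(\log r)$, it is rational, and $\sum_k\lambda_i(f_k)=\alpha_i\log|z|+O(1)$ near infinity. At most $2\delta$ of the $\alpha_i$ are nonzero, so $\sum_im_f(r,L_i)\leq2\delta T_f+O(1)$. As $T_f$ is convex in $\log r$, we may now assume that $\log r=o(T_f)$.

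For $\delta=1$, the result is~\eqref{eq:plucker}, and for $\delta=2$ it is Proposition~\ref{prop:two}. Let $\delta\geq3$. If $f$ is not collinear, we combine~\eqref{eq:plucker} with Theorem~\ref{thm:ram}(1). Suppose that $f$ is collinear. At radii where $\delta T_\Lambda\geq T_f$, Theorem~\ref{thm:ram}(2) gives $N_{\rm ram}\leq(\delta-1)T_f+O(1)$, and we again use~\eqref{eq:plucker}. At the remaining radii, Theorem~\ref{thm:collinear} gives
\[
\sum_im_f(r,L_i)\lex(2\delta+3+\epsilon)T_f\leq(3\delta+\epsilon)T_f.\qedhere
\]
\end{proof}

\section{Function fields}

Over a function field, the error terms must be uniform in the point. Proposition~\ref{prop:local} provides this uniformity for collinear curves. For quadratic points we also use the subspace theorem of J.~T.-Y.~Wang~\cite{Wan04}. It states that, if $\mathcal B$ runs over finitely many bases of the linear forms over $K$, then
\[
\sum_{v\in S}\max_{\mathcal B}\sum_{e\in\mathcal B}\lambda_{e,v}(Q)\leq(n+1+\epsilon)h(Q)+O(1)
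\]
for all $Q\in\pp^n(K)$ outside finitely many hyperplanes. Here $\lambda_{e,v}$ is the local Weil function. By linear projection, the same holds for bases of an $s$-dimensional space of forms, with $s$ in place of $n+1$.

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
We may assume that $P$ has degree exactly $\delta$ and that $f$ is nonconstant. Its sheets are then distinct. Enlarging $S$, we may also assume that $C\setminus S$ is hyperbolic. Put $T_f=\delta h(P)$, $m=\delta\sum_im_S(P,L_i)$ and $N_{\rm ram}=\cR(C)$. In the collinear case, let $T_\Lambda$ be the degree of $\Lambda$. The constants below do not depend on $P$.

The Wronskian of $s$ independent sections of $f^*\mathcal O(1)$ is a nonzero section of $f^*\mathcal O(s)\otimes K_M^{\otimes\binom s2}$. Its order at a point is at least the sum of the orders of any basis, minus $\binom s2$. By the Riemann--Hurwitz formula, Lemma~\ref{lem:wronskian} and~\eqref{eq:plucker} hold with error $O(1)$, the left sides being sums of orders over $\pi^{-1}(S)$. The proof of Theorem~\ref{thm:ram} also applies, since a Laplacian on $C$ has total mass zero.

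Suppose that $f(M)$ is a line. By assumption, it is not one of the $L_i$ and it contains at most one node. The Wronskian inequality with $s=2$ counts each point of this line once, and the node contributes at most $T_f$ more. Hence $m\leq3T_f+N_{\rm ram}+O(1)\leq(2\delta+1)T_f+O(1)$, which suffices. From now on $f$ is linearly nondegenerate. If $\delta=1$ or $f$ is not collinear, we conclude by~\eqref{eq:plucker} and Theorem~\ref{thm:ram}(1).

Suppose that $f$ is collinear and $\delta\geq3$. As in the proof of Theorem~\ref{thm:collinear}, we have $\nu(C)=O(T_f)$. Fix a nonzero radial $\psi\geq0$ with compact support in $U=\{|\ze{}ta|<\frac12\}$. For $x\in C\setminus S$, pull the family back by a universal covering of $C\setminus S$ by the unit disc which sends $0$ to $x$, and apply Proposition~\ref{prop:local} on $U$. Integrate over $x$ with respect to the hyperbolic area, which is finite. Unfolding the integrals gives
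\[
\kappa(C\setminus S)\int_U\psi\,d\,{\rm area}\leq\epsilon\,{\rm area}(U)\,\nu(C)+A\,{\rm area}(C\setminus S).
\]
On the other hand, $\Delta\Psi(C\setminus S)=-\Delta\Psi(S)\geq m$, by~\eqref{eq:psi}. After rescaling $\epsilon$, we obtain
\[
m\leq(2\delta+1+\epsilon)T_f+2\delta T_\Lambda+O(1).
\]
We finish as in the proof of Theorem~\ref{thm:main}.

Finally, let $\delta=2$, and suppose that there are points $P_n$ with $m>(6+\epsilon)T_f+n$. Their heights tend to infinity. By~\eqref{eq:plucker}, so does $N_{\rm ram}$, and each field $K(P_n)$ occurs only finitely often. Pass to a subsequence such that the corresponding $K$-points of ${\rm Sym}^2\pp^2$ lie in a geometrically integral subvariety $X$, and eventually leave each proper closed subset of $X$. Let $Y\subset\pp^2\times\pp^2$ be the reduced preimage of $X$. If $Y$ had two geometric components, then almost all $P_n$ would be defined over their field of definition. So $Y$ is geometrically integral.

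We now run the proof of Proposition~\ref{prop:two} for this $Y$. The weights are the orders $\ord_xf^*L_i$, and $\int_r$ is replaced by $\frac12\sum_{x\in\pi^{-1}(S)}$. Wang's theorem replaces Lemma~\ref{lem:wronskian} for $R_N^+$ and $e_0R_N^-$, and it applies to all but finitely many $P_n$. The filtrations of $V$ are defined over $\cc$, so the subspaces $V'$ may be taken over $\cc$ as well. We get $m\leq(6+\epsilon)T_f+O(1)$ along the subsequence, a contradiction.
\end{proof}

\section{Examples and questions}

Choose distinct numbers $a_1,\dots,a_\delta,b_1,\dots,b_\delta$. Let $M$ be the normalization of an irreducible component of
\[
\Big\{(z,t)\in\cc\times\pp^1\ \Big|\ \prod_k\frac{t-a_k}{t-b_k}=e^z\Big\}.
\]
The function $t$ on $M$ omits the $2\delta$ values $a_k,b_k$. By the second main theorem on $\pp^1$, the degree of $M$ over $\cc$ is exactly $\delta$. This is the classical extremal algebroid function, and it underlies the first two examples.

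\begin{example}\label{ex:sharp}
The constant in Theorem~\ref{thm:main} is optimal. Embed $\pp^1$ as a conic, and let $f\colon M\to\pp^2$ be the resulting curve. It omits the $2\delta$ tangent lines at the points $a_k,b_k$ and the $\delta$ chords $a_kb_k$. Each of these $3\delta$ lines has $m_f=T_f+O(1)$.

For a general choice of the points, the lines are in general position. Indeed, three tangents are never concurrent, and a chord forms a triangle with the tangents at its ends. In any other triple, some chord has an endpoint which can be moved while the other two lines stay fixed. Those two lines do not meet at its other endpoint, so moving it destroys concurrency.

Replacing $e^z$ by $z^n$, with $S=\{0,\infty\}\subset\pp^1$ and $n\to\infty$, shows that the constant in Theorem~\ref{thm:ff} is optimal too.
\end{example}

\begin{example}
Curves contained in a diagonal must be excluded. Embed $\pp^1$ as a line, and take two general lines through each of the points $a_k,b_k$. The resulting curve omits $4\delta$ lines in general position, as many as Theorem~\ref{thm:stoll} allows.
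\end{example}

\begin{example}\label{ex:higher}
The constant $\delta(n+1)$ is valid in $\pp^n$ when the sheets are in linear general position. Suppose that $\delta\geq n+1$, that any $n+1$ sheets span $\pp^n$ for general $z$, and that $\log r=o(T_f)$. Lemma~\ref{lem:det} gives $N_{\rm ram}\leq\frac2n(\delta-1)T_f+O(1)$. Lemma~\ref{lem:wronskian} then gives the constant $(n+1)+(n+1)(\delta-1)$.
\end{example}

In the plane, only collinear sheets escape the ramification estimate. In higher dimension there are many more special positions.

\begin{question}
Does every linearly nondegenerate $\delta$-valued curve in $\pp^n$ satisfy the second main theorem with constant $\delta(n+1)$?
\end{question}

\end{document}
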